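# The least solution of Oppenheim's inequality for an arbitrary indefinite quadratic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every indefinite quadratic form in $d\ge3$ variables, we determine up to polynomial factors the size of the integer vectors needed to approximate all targets to a given accuracy. There is no Diophantine hypothesis, and the exponents depend neither on the form nor on $d$. As a consequence, there is an absolute $\kappa>0$ such that $|Q(x)-s|<\|x\|^{-\kappa}$ has infinitely many integer solutions for every irrational indefinite $Q$ and every real $s$. The deep input is the ternary theorem of Lindenstrauss, Mohammadi, Wang and Yang.

# Part 0. Introduction

## 1. Introduction

Let $Q$ be a non-degenerate indefinite real quadratic form in $d\ge 3$ variables. We call $Q$ *irrational* if it is not a real multiple of an integral form. Margulis [Mar89] proved Oppenheim's conjecture that such a form takes arbitrarily small values at non-zero integer points. Dani and Margulis [DM89] showed that its values at primitive points are dense. The effective problem asks how large these points have to be.

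Lindenstrauss and Margulis [LM14] obtained a logarithmic rate for $d=3$. For $d\ge5$, Buterus, Götze, Hille and Margulis [BGHM22] bounded the least non-zero solution of $|Q(x)|<\varepsilon$ by an explicit power of $1/\varepsilon$, allowing the value $Q(x)=0$.

For $d=3$, Lindenstrauss, Mohammadi, Wang and Yang [LMWY25] proved a polynomial dichotomy. Either the values at points of norm at most $T$ are $R^{-\kappa}$-dense in a long interval, or $Q$ lies within $R^A(\log T)^AT^{-2}$ of a multiple of an integral form of height at most $R$. Lin proved effective equidistribution theorems for $\mathrm{SO}(2,2)$ and $\mathrm{SO}(3,1)$ [Lin25a], and then for all $\mathrm{SO}(p,q)$ [Lin25b]. He announced a corresponding dichotomy in every dimension, with the weaker distance $T^{-1/A}$ and with exponents chosen after $d$.

We replace these dichotomies by a two-sided estimate. Identify forms with symmetric matrices, let $\|\cdot\|$ be the Euclidean norm on vectors and on matrices, and put

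$$h(Q)=\max\{\|Q\|,\|Q^{-1}\|\}.$$

For $H\ge1$ define

$$\Delta_Q(H)=\min\{\|Q-\lambda P\| : \lambda\in\mathbb R,\ P \text{ integral},\ 0<\|P\|\le H\}.$$

For $R\geq 1$, let $\Lambda_Q(R)\in[1,\infty]$ be the least $T$ with the following property: for every $s\in[-R,R]$ there is a primitive $x\in\mathbb Z^d$ with $\|x\|\le T$ and $|Q(x)-s|\le R^{-1}$.

**Theorem 1.1.** *There is an absolute constant $A\ge1$ so that, for every $d\ge3$, every non-degenerate indefinite form $Q$ in $d$ variables and every $R\ge 8h(Q)$,*

$$R^{-1/2}\,\Delta_Q\!\Big(\frac{R}{8h(Q)}\Big)^{-1/2}\ \le\ \Lambda_Q(R)\ \le\ R^{A}\,\Delta_Q(R^{A})^{-1/2}.$$

In particular, for every $T\geq 1$, either $\Lambda_Q(R)\le T$ or $\Delta_Q(R^A)<R^{2A}T^{-2}$. This gives the dichotomies announced in [Lin25a, Lin25b] with the optimal power $T^{-2}$, and it removes the factor $(\log T)^A$ from the ternary one. The dependence on $Q$ and on $d$ enters only through the condition $R\ge8h(Q)$.

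The next theorem has no exceptional case.

**Theorem 1.2.** *There is an absolute constant $\kappa>0$ so that the following holds for every irrational non-degenerate indefinite form $Q$ in $d\ge3$ variables.*

1. *There are arbitrarily large $T$ with $\Lambda_Q(T^\kappa)\le T$.*
2. *For every $s\in\mathbb R$, the inequality $0<|Q(x)-s|<\|x\|^{-\kappa}$ has infinitely many primitive solutions $x\in\mathbb Z^d$.*

For the target $0$, only anisotropic rational forms are an obstruction. Let $m_Q(R)$ be the least norm of an $x\in\mathbb Z^d$ with $0<|Q(x)|\le R^{-1}$. Let $\Delta^{\rm an}_Q(H)$ be the smallest of the number $1$ and the numbers $\|Q-\lambda P\|$, where $\lambda\in\mathbb R$ and $P$ is integral and anisotropic over $\mathbb Q$ with $\|P\|\le H$.

**Theorem 1.3.** *There is an absolute constant $A'$ so that the following holds for every irrational non-degenerate indefinite $Q$ and every $R\ge8h(Q)$.*

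1. *If $d\ge5$, then $m_Q(R)\le R^{A'}$.*
2. *If $d\in\{3,4\}$, then*
$$R^{-1/2}\,\Delta^{\rm an}_Q\!\Big(\frac{R}{8h(Q)}\Big)^{-1/2}\le m_Q(R)\le R^{A'}\,\Delta_Q^{\rm an}(R^{A'})^{-1/2}.$$

**Corollary 1.4.** *Let $Q$ be as in Theorem 1.1. The function $\Lambda_Q(R)$ grows at most polynomially in $R$ if and only if $\Delta_Q(H)^{-1}$ grows at most polynomially in $H$. If $Q$ is irrational and has algebraic coefficients, then $\Lambda_Q(R)\ll_Q R^{3A}$.*

**Remark 1.5.** Part (1) of Theorem 1.2 fails for $\kappa>1$ in every dimension. Indeed, an integral form in $x_1,\dots,x_{d-1}$ plus $\alpha x_d^2$ takes only $O(T^{1+\kappa})$ values in $[-T^\kappa,T^\kappa]$ at points of norm at most $T$.

**Remark 1.6 (Scope).** These results settle the shape of the effective Oppenheim theorem, but they fall short of a new equidistribution theorem. They are deduced from [LMWY25] by short arguments. The constants $A$ and $\kappa$ are not computed and are far from the conjectural values. For $d\ge5$, the explicit exponents of [BGHM22] are not improved.

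We now describe the proof, which has two steps.

The first step concerns $d=3$. Suppose that $Q$ is at a very small distance $\delta$ from a rational form. We find an integral change of variables of norm $O(\delta^{-1/2})$ that keeps $Q$ bounded and increases this distance to a fixed negative power of the height. A gap principle then separates the new form from all rational forms of that height. The theorem of [LMWY25] is thus used only with $T$ polynomial in $R$, which is why no logarithm appears.

Expanding the direction transverse to a periodic orbit is the idea behind the linearization method of Dani and Margulis [DM93] and its effective versions [LMMS24, SS24, LMWY25]. Here we need only one good parameter of the horocycle.

The second step restricts $Q$ to a ternary sublattice. This reduction is classical in the qualitative problem; see [Mar89]. Done one coefficient at a time, it would raise denominators to a power of order $d^2$. Lemma 6.1 shows that a quadratic polynomial with small denominators on $\{0,1,2\}^d$ has a small common denominator, and this makes the exponents independent of $d$.

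Part 1 treats ternary forms. Part 2 constructs the sublattices and is independent of Part 1. The theorems are proved in Part 3.

## 2. Notations and preliminaries

### 2.1. Constants and $\star$-notation

The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript says otherwise. The symbol $\star$ denotes a positive absolute constant that may change at each occurrence.

By Cauchy–Schwarz, $\|Q\|\,\|Q^{-1}\|\ge d$. Hence

$$R\ge h(Q)\quad\Longrightarrow\quad R\ge\sqrt d\ge\sqrt3 .\tag{2.1}$$

Absolute constants and fixed powers of $d$ can therefore be absorbed into $R^\star$. All eigenvalues of $Q$ have absolute value in $[h(Q)^{-1},h(Q)]$.

### 2.2. Forms and rational approximation

We write $Q(x)=x^tQx$ and $Q\circ M=M^tQM$. A form is *integral* if its matrix has integer entries. The norm is submultiplicative, and $|Q(x)|\le\|Q\|\|x\|^2$.

The function $\Delta_Q$ is non-increasing and at most $\|Q\|$. The function $\Lambda_Q$ is non-decreasing. If the columns of $M$ form a basis of a primitive sublattice of $\mathbb Z^d$, then

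$$\Lambda_Q(R)\le\|M\|\,\Lambda_{Q\circ M}(R).\tag{2.2}$$

If $\gamma$ is a non-singular square integer matrix, then replacing $P$ by $P\circ\gamma$ gives

$$\Delta_{Q\circ\gamma}(\|\gamma\|^2H)\le\|\gamma\|^2\Delta_Q(H).\tag{2.3}$$

**Lemma 2.1.** *If $P$ and $P'$ are linearly independent integral forms, then every form $Q$ satisfies*

$$\operatorname{dist}(Q,\mathbb RP)+\operatorname{dist}(Q,\mathbb RP')\ge\frac{\|Q\|}{\|P\|\,\|P'\|}.$$

*Proof.* Viewed as integer vectors, $P$ and $P'$ satisfy $\|P\wedge P'\|\ge1$. The sine of the angle between their lines is therefore at least $(\|P\|\|P'\|)^{-1}$. The sine of the angle satisfies the triangle inequality on lines, and $\operatorname{dist}(Q,\mathbb RP)=\|Q\|\sin\angle(Q,P)$. ∎

### 2.3. Quoted results

The following is the first theorem of [LMWY25, §2]. In it, $\|\cdot\|_\infty$ is the maximum norm.

**Theorem 2.2** (Lindenstrauss–Mohammadi–Wang–Yang). *There are absolute constants $A_0\geq 1$ and $\kappa_0>0$ with the following property. Let $Q$ be an indefinite ternary form with $\det Q=1$. Let $S$ be large enough in terms of $\|Q\|$, and let $T\ge S^{A_0}$. Then at least one of the following holds.*

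1. *$\Lambda_Q(S^{\kappa_0})\le \sqrt3\,T$.*
2. *There is an integral form $Q'$ with $\|Q'\|_\infty\le S$ and $\|Q-(\det Q')^{-1/3}Q'\|_\infty\le S^{A_0}(\log T)^{A_0}T^{-2}$.*

The factor $\sqrt3$ accounts for the choice of norm on vectors. We use the theorem only through the following special case.

**Corollary 2.3.** *There is an absolute constant $B$ so that, for every $C$ and every $H\ge H_0(C)$, the following holds. If $Q$ is an indefinite ternary form with $\det Q=1$, $\|Q\|\le C$ and $\Delta_Q(H)\ge H^{-4}$, then $\Lambda_Q(H^{\kappa_0/2})\le H^B$.*

*Proof.* Take $S=H/6$ and $T=H^{A_0+3}$. Case (2) would give $\Delta_Q(H)\le3S^{A_0}(\log T)^{A_0}T^{-2}<H^{-4}$ for large $H$. So case (1) holds, and we may take $B=A_0+4$. ∎

We also use a special case of [KM98, Theorem 5.2].

**Theorem 2.4** (Kleinbock–Margulis). *There is an absolute $c_0>0$ with the following property. Let $\phi:\mathbb R\to\mathrm{SL}_3(\mathbb R)$ have polynomial entries of degree at most $2$. Suppose that every non-zero $v\in\mathbb Z^3$ satisfies*

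$$\sup_{r\in[0,1]}\|\phi(r)v\|\ge1,\qquad \sup_{r\in[0,1]}\|(\phi(r)^t)^{-1}v\|\ge1 .$$

*Then the set of $r\in[0,1]$ for which $\phi(r)\mathbb Z^3$ contains a non-zero vector shorter than $c_0$ has measure at most $1/3$.*

Finally we recall the main result of [Cas55].

**Theorem 2.5** (Cassels). *An integral form $P\neq0$ in $d$ variables that is isotropic over $\mathbb Q$ has a zero $x\in\mathbb Z^d\setminus\{0\}$ with $\|x\|\ll_d\|P\|^{(d-1)/2}$.*

# Part 1. Ternary forms

This part is devoted to the following statement.

**Theorem 3.1.** *There is an absolute $A_1$ so that every non-degenerate indefinite ternary form $Q$ and every $R\ge h(Q)$ satisfy*

$$\Lambda_Q(R)\le R^{A_1}\Delta_Q(R^{A_1})^{-1/2}.$$

## 3. Preparation: non-divergence and expansion

Let $Q_0(x)=2x_1x_3-x_2^2$. Its matrix $J$ is orthogonal and has determinant $1$. The form $Q_0$ is preserved by

$$a_t=\begin{pmatrix}e^t&&\\&1&\\&&e^{-t}\end{pmatrix},\qquad u_r=\begin{pmatrix}1&r&r^2/2\\&1&r\\&&1\end{pmatrix}.$$

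By the spectral theorem, every indefinite ternary form $Q$ of determinant $1$ equals $Q_0\circ g$ for some $g\in\mathrm{SL}_3(\mathbb R)$ with $\|g\|^2\le\sqrt3\,\|Q\|$. Note that $\|g\|\ge\sqrt3$ and $\|g^{-1}\|\le\|g\|^2$ for all $g\in\mathrm{SL}_3(\mathbb R)$.

**Lemma 3.2.** *There are absolute constants $m$ and $C_0$ with the following property. Let $g\in\mathrm{SL}_3(\mathbb R)$ and $e^t\ge\|g\|^m$. Then for a set of $r\in[0,1]$ of measure at least $2/3$ there is $\gamma\in\mathrm{SL}_3(\mathbb Z)$ with $\|a_tu_rg\gamma\|\le C_0$.*

*Proof.* For $w\in\mathbb R^3$, the first coordinate of $a_tu_rw$ is $e^t(w_1+rw_2+r^2w_3/2)$. Therefore

$$\sup_{r\in[0,1]}\|a_tu_rw\|\gg e^t\|w\|.$$

Put $\phi(r)=a_tu_rg$. Since $a_tu_r$ preserves $Q_0$, we have $(\phi(r)^t)^{-1}=Ja_tu_rJ(g^t)^{-1}$. For non-zero $v\in\mathbb Z^3$, both $gv$ and $J(g^t)^{-1}v$ have norm at least $\|g\|^{-2}$. So both hypotheses of Theorem 2.4 hold once $m$ is large.

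By Minkowski's second theorem, a unimodular lattice with no non-zero vector shorter than $c_0$ has a positively oriented basis of bounded norm. This gives $\gamma$. ∎

**Lemma 3.3.** *There is an absolute $c>0$ so that, for every ternary form $E$ and every $t\ge0$, the inequality*

$$\operatorname{dist}\big(E\circ(a_tu_r)^{-1},\mathbb RQ_0\big)\ge c\,e^{2t}\operatorname{dist}(E,\mathbb RQ_0)$$

*holds for a set of $r\in[0,1]$ of measure at least $2/3$.*

*Proof.* Since $Q_0(e_3)=0$, the left side is at least

$$\big|E\big((a_tu_r)^{-1}e_3\big)\big|=e^{2t}|p_E(r)|,\qquad p_E(r)=E(r^2/2,-r,1).$$

The points $(r^2/2,-r,1)$ parametrize the smooth conic $Q_0=0$. Hence the linear map $E\mapsto p_E$ has kernel exactly $\mathbb RQ_0$, and

$$\sup_{[0,1]}|p_E|\gg\operatorname{dist}(E,\mathbb RQ_0).$$

By Remez's inequality, a polynomial of degree at most $4$ is at least a fixed multiple of its supremum on a subset of $[0,1]$ of measure $2/3$. ∎

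## 4. Moving away from rational forms

**Proposition 4.1.** *Let $H$ exceed a suitable absolute constant. Let $Q=Q_0\circ g$ with $g\in\mathrm{SL}_3(\mathbb R)$ and $\|g\|\le C_0$, and suppose that $\delta=\Delta_Q(H)>0$. Then there is $\gamma\in\mathrm{SL}_3(\mathbb Z)$ with*

$$\|\gamma\|\ll\delta^{-1/2},\qquad\|Q\circ\gamma\|\le \sqrt3\,C_0^2,\qquad\Delta_{Q\circ\gamma}(H)\ge H^{-4}.$$

*Proof.* We have $\delta\le\|Q\|\ll1$. If $\delta\ge H^{-4}$, take $\gamma$ to be the identity. Assume now that $\delta<H^{-4}$.

Choose an integral $P$ with $0<\|P\|\le H$ and a real $\lambda$ with $\|Q-\lambda P\|=\delta$. Define $t$ by

$$e^{2t}=H^{-3}\delta^{-1}.$$

Then $e^{2t}>H\ge C_0^{2m}$.

Put $E=\lambda P\circ g^{-1}$. The sets in Lemmas 3.2 and 3.3 each have measure at least $2/3$, so some $r$ lies in both. Let $\gamma$ be given by Lemma 3.2 for this $r$, and write

$$g'=a_tu_rg\gamma,\qquad Q'=Q\circ\gamma=Q_0\circ g',\qquad P'=P\circ\gamma .$$

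Since $\|g'\|\le C_0$, the bound on $\|Q'\|$ holds. Moreover $\gamma=g^{-1}(a_tu_r)^{-1}g'$, so $\|\gamma\|\ll e^t\le\delta^{-1/2}$. It remains to bound $\Delta_{Q'}(H)$ from below.

First,

$$\|Q'-\lambda P'\|\le\|\gamma\|^2\delta\ll H^{-3}.\tag{4.1}$$

The forms $Q$ and $Q'$ are bounded and have determinant $1$, so their norms are $\asymp1$. Therefore $\|\lambda P\|\asymp\|\lambda P'\|\asymp1$, and

$$\|P'\|\ll\|P\|\le H.\tag{4.2}$$

For two forms $F,F'$ of norm $\asymp1$, both $\operatorname{dist}(F,\mathbb RF')$ and $\operatorname{dist}(F',\mathbb RF)$ are comparable to the sine of the angle between them. Also $\lambda P'=(E\circ(a_tu_r)^{-1})\circ g'$, and $g^{\pm1}$, $(g')^{\pm1}$ are bounded. Lemma 3.3 now gives

$$\begin{aligned}\operatorname{dist}(Q',\mathbb RP')&\asymp\operatorname{dist}\big(E\circ(a_tu_r)^{-1},\mathbb RQ_0\big)\\&\gg e^{2t}\operatorname{dist}(E,\mathbb RQ_0)\asymp e^{2t}\operatorname{dist}(Q,\mathbb RP)=H^{-3}.\end{aligned}\tag{4.3}$$

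Next, let $P''$ be integral with $0<\|P''\|\le H$, and not proportional to $P'$. By Lemma 2.1, (4.1) and (4.2),

$$\operatorname{dist}(Q',\mathbb RP'')\ge\frac{\|Q'\|}{\|P'\|H}-O(H^{-3})\gg H^{-2}.$$

Together with (4.3), this gives $\Delta_{Q'}(H)\gg H^{-3}$. For large $H$ we conclude that $\Delta_{Q'}(H)\ge H^{-4}$. ∎

*Proof of Theorem 3.1.* Let $\mu$ be the real cube root of $\det Q$, so that $R^{-1}\le|\mu|\le R$. The form $\tilde Q=Q/\mu$ has determinant $1$ and satisfies

$$\|\tilde Q\|\le R^2,\qquad\Lambda_Q(R)\le\Lambda_{\tilde Q}(R^2),\qquad\Delta_{\tilde Q}\ge R^{-1}\Delta_Q .$$

Write $\tilde Q=Q_0\circ g$ with $\|g\|\le R^\star$, and apply Lemma 3.2 with $e^t=\|g\|^m$. We obtain $\gamma_1\in\mathrm{SL}_3(\mathbb Z)$ with $\|\gamma_1^{\pm1}\|\le R^\star$ such that

$$Q_1=\tilde Q\circ\gamma_1=Q_0\circ g_1,\qquad g_1\in\mathrm{SL}_3(\mathbb R),\quad\|g_1\|\le C_0 .$$

By (2.1), we may choose $H=R^\star$ so that $H^{\kappa_0/2}\ge R^2$ and $H$ is large enough for Proposition 4.1 and for Corollary 2.3 with $C=\sqrt3C_0^2$. Applying (2.3) to $\tilde Q=Q_1\circ\gamma_1^{-1}$ gives

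$$\delta:=\Delta_{Q_1}(H)\ge R^{-\star}\Delta_Q(R^\star).$$

If $\delta=0$, then $\Delta_Q(R^\star)=0$ and there is nothing to prove. Otherwise, apply Proposition 4.1 to $Q_1$, and then Corollary 2.3 to $Q_1\circ\gamma$. Using (2.2) twice,

$$\Lambda_Q(R)\le\|\gamma_1\|\,\|\gamma\|\,\Lambda_{Q_1\circ\gamma}(R^2)\le R^\star\delta^{-1/2}H^B\le R^\star\Delta_Q(R^\star)^{-1/2}.$$

Since $\Delta_Q$ is non-increasing, both exponents may be replaced by the larger one. ∎

# Part 2. Restriction to sublattices

The goal of this part is to find a ternary section of $Q$ that is, up to polynomial factors, as far from rational forms as $Q$ is.

**Theorem 5.1.** *Let $Q$ be a non-degenerate indefinite form in $d\ge3$ variables. Let $R\ge h(Q)$ and $H\ge R$. Then there is an integer $d\times3$ matrix $M$, whose columns form a basis of a primitive sublattice, such that $Q\circ M$ is non-degenerate and indefinite, and*

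$$\|M\|\le R^\star,\qquad h(Q\circ M)\le R^\star,\qquad\Delta_{Q\circ M}(H)\ge H^{-\star}\Delta_Q(H^\star).$$

It matters that the first two bounds do not involve $H$.

## 5. Preparation: a family of indefinite sections

Write $\mathcal G=\{0,1,2\}^d$.

**Lemma 5.2.** *Let $Q$ and $R$ be as in Theorem 5.1, and let $k\in\{3,5\}$ with $k\le d$. There are $v_1,\dots,v_{k-1},w\in\mathbb Z^d$ such that $1\le Q(v_1)\le R^\star$ and the following holds. For every $u\in\mathcal G$, the matrix $M_u=(v_1,\dots,v_{k-1},w+u)$ satisfies $\|M_u\|\le R^\star$, and $Q\circ M_u$ is non-degenerate and indefinite with $h(Q\circ M_u)\le R^\star$.*

*Proof.* Choose orthonormal eigenvectors $f_1,\dots,f_k$ of $Q$ with eigenvalues $\lambda_1,\dots,\lambda_k$, where $\lambda_1>0>\lambda_2$. Put $N=R^{10}$. By (2.1), we can choose integer vectors $v_1,\dots,v_{k-1},w$ within distance $R$ of $Nf_1,\dots,Nf_k$ respectively.

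Every $u\in\mathcal G$ has norm at most $2R$. Therefore $M_u=N(F+Y)$, where $F=(f_1,\dots,f_k)$ and $\|Y\|\le4R^{-9}$. It follows that

$$Q\circ M_u=N^2\big(\operatorname{diag}(\lambda_1,\dots,\lambda_k)+Y'\big),\qquad\|Y'\|\le8R^{-8}+16R^{-17}\le\frac1{2R}.$$

Since $R^{-1}\le|\lambda_i|\le R$, the eigenvalues of $Q\circ M_u$ have the same signs as the $\lambda_i$. Their absolute values lie in $[N^2/2R,\,2RN^2]$, and so does the entry $Q(v_1)$. ∎

For the vectors of Lemma 5.2 we put

$$q=Q(v_1),\qquad f(u)=Q(w+u)/q.\tag{5.1}$$

Thus $f$ is a quadratic polynomial with $\partial_i\partial_jf=2Q_{ij}/q$.

## 6. Common denominators

**Lemma 6.1.** *Let $f$ be a real polynomial of degree at most $2$ in $d\ge2$ variables. Let $H\ge1$ and $0\le\xi<H^{-8}/8$. Suppose that for every $u\in\mathcal G$ there is a rational number $\rho(u)$, with denominator at most $H$, such that $|f(u)-\rho(u)|\le\xi$. Then there are a positive integer $D\le H^9$ and a symmetric integer matrix $P$ with*

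$$|\partial_i\partial_jf-P_{ij}/D|\le4\xi\qquad\text{for all } i,j.$$

*Proof.* For $\alpha\in\mathcal G$, let $\nabla^\alpha$ be the forward difference operator of multi-order $\alpha$, and let $|\alpha|=\sum_i\alpha_i$.

Suppose that $|\alpha|=3$ and that $u$ and $u+\alpha$ lie in $\mathcal G$. Then $\nabla^\alpha\rho(u)$ is an integer combination of at most eight values of $\rho$, so its denominator is at most $H^8$. Since $\nabla^\alpha f=0$, its absolute value is at most $8\xi<H^{-8}$. Hence it is zero.

All higher differences of $\rho$ on $\mathcal G$ then vanish as well. Newton's interpolation formula becomes

$$\rho(u)=\sum_{|\alpha|\le2}c_\alpha\binom u\alpha\quad(u\in\mathcal G),\qquad c_\alpha=\nabla^\alpha\rho(0),\qquad\binom u\alpha=\prod_i\binom{u_i}{\alpha_i}.$$

Let $D$ be the least common denominator of the $c_\alpha$, and put $P_{ij}=Dc_{e_i+e_j}$. Since $\nabla^{e_i+e_j}f=\partial_i\partial_jf$, the required inequality holds. It remains to bound $D$.

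Fix a prime $p\mid D$. The integers $Dc_\alpha$ are not all divisible by $p$. Choose $\alpha$ with $p\nmid Dc_\alpha$ and $|\alpha|$ maximal. By maximality,

$$\nabla^\alpha(D\rho)\equiv Dc_\alpha\not\equiv0\pmod p$$

wherever the left side is defined.

Choose two coordinates that contain the support of $\alpha$. For each value of the remaining coordinates, the integer $D\rho(u)$ is prime to $p$ at one or more of the nine corresponding points of $\mathcal G$. At such a point, the denominator of $\rho(u)$ is divisible by the full power of $p$ in $D$. This therefore happens for at least one ninth of all $u\in\mathcal G$.

Summing over the primes $p\mid D$, we get

$$\log H\ \ge\ \frac1{|\mathcal G|}\sum_{u\in\mathcal G}\log\operatorname{den}\rho(u)\ \ge\ \frac19\log D.\qquad∎$$

## 7. Proof of Theorem 5.1

Apply Lemma 5.2 with $k=3$, and use the notation (5.1). We claim that, for every $H\ge R$,

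$$\eta:=\max_{u\in\mathcal G}\Delta_{Q\circ M_u}(H)\ \ge\ H^{-\star}\Delta_Q(H^\star).\tag{7.1}$$

Since $\Delta_Q\le R\le H$, we may assume that $\eta\le H^{-b}$, where $b$ is an absolute constant as large as we wish.

Fix $u\in\mathcal G$. Choose a real $\lambda$ and an integral $Z$ with $\|Z\|\le H$ and $\|Q\circ M_u-\lambda Z\|\le\eta$. Write

$$q=\lambda Z_{11}+\theta_1,\qquad Q(w+u)=\lambda Z_{33}+\theta_3,\qquad|\theta_1|,|\theta_3|\le\eta.$$

As $q\ge1$, we have $Z_{11}\ne0$, and

$$\Big|f(u)-\frac{Z_{33}}{Z_{11}}\Big|=\frac{|\theta_3Z_{11}-\theta_1Z_{33}|}{q\,|Z_{11}|}\le2H\eta.$$

Lemma 6.1 therefore applies with $\xi=2H\eta$. It gives $D\le H^9$ and an integral form $P$ with

$$\Big\|Q-\frac q{2D}P\Big\|\le2qd\,\xi=4qdH\eta\le H^\star\eta .$$

For $b$ large, the right side is smaller than $R^{-1}\le\|Q\|$. Hence $P\neq0$, and

$$\|P\|\le\frac{2D}{q}\cdot 2\|Q\|\le H^\star .$$

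Thus $\Delta_Q(H^\star)\le H^\star\eta$, which is (7.1).

We now pass to primitive sublattices. For $u\in\mathcal G$, the lattice $\mathbb Z^d\cap M_u\mathbb R^3$ has a basis $M=M_u\gamma^{-1}$, where $\gamma$ is an integer matrix and $\gamma^{-1}$ is triangular with entries in $[0,1]$. This is the Hermite normal form.

The number $\det\gamma$ is the index of $M_u\mathbb Z^3$ in this lattice. A sublattice of $\mathbb Z^d$ has covolume at least $1$, so this index is at most $\|M_u\|^3$. Hence $\|\gamma^{\pm1}\|\le R^\star$, uniformly in $u$. It follows that $\|M\|\le R^\star$ and $h(Q\circ M)\le R^\star$.

Since $Q\circ M_u=(Q\circ M)\circ\gamma$, inequality (2.3) gives

$$\Delta_{Q\circ M}(H)\ge R^{-\star}\Delta_{Q\circ M_u}(R^\star H).$$

Choose $u$ by applying (7.1) with $R^\star H$ in place of $H$. As $R\le H$, the theorem follows. ∎

# Part 3. Proof of the main theorems

## 8. Proof of Theorem 1.1

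*Upper bound.* Let $R_1=R^\star\ge R$ be the bound for $h(Q\circ M)$ in Theorem 5.1. Apply that theorem with $H=R_1^{A_1}$, where we may assume that $A_1\ge1$. By (2.2) and Theorem 3.1,

$$\Lambda_Q(R)\le\|M\|\,\Lambda_{Q\circ M}(R_1)\le R^\star H\,\Delta_{Q\circ M}(H)^{-1/2}\le R^\star\Delta_Q(R^\star)^{-1/2}.$$

Let $A$ be the larger of the last two exponents.

*Lower bound.* Write $h=h(Q)$ and $H=R/8h\geq 1$. Choose $\lambda$ and $P$ with $\|Q-\lambda P\|=\delta=\Delta_Q(H)$.

If $\delta>\|Q\|/2$, then $R\delta>R/2h>1$, and the bound follows from $\Lambda_Q(R)\ge1$.

Otherwise,

$$|\lambda|\ge\frac{\|Q\|}{2H}\ge\frac1{2hH}=\frac4R .$$

The target $s=2/R$ is then at distance at least $2/R$ from $\lambda\mathbb Z$. So every $x\in\mathbb Z^d$ with $|Q(x)-s|\le1/R$ satisfies

$$\delta\|x\|^2\ge|Q(x)-\lambda P(x)|\ge1/R.\qquad∎$$

*Proof of Corollary 1.4.* The equivalence is immediate from Theorem 1.1.

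Suppose that $Q$ is irrational with algebraic coefficients. Then some ratio $Q_{ij}/Q_{kl}$ is an irrational algebraic number. If $\|Q-\lambda P\|$ is small, this ratio is within $O_Q(\|Q-\lambda P\|)$ of $P_{ij}/P_{kl}$. Roth's theorem gives $\Delta_Q(H)\gg_QH^{-3}$. Hence $\Lambda_Q(R)\ll_QR^{5A/2}$. ∎

## 9. Proof of Theorem 1.2

We first show that $\Delta_Q(H)\ge H^{-3}$ for arbitrarily large $H$.

Suppose not. For all large $j$, choose an integral form $P_j$ with $0<\|P_j\|\le2^j$ and $\operatorname{dist}(Q,\mathbb RP_j)<2^{-3j}$. If $P_j$ and $P_{j+1}$ were linearly independent, Lemma 2.1 would give

$$2^{1-3j}>2^{-2j-1}\|Q\|,$$

which is false for large $j$. So the line $\mathbb RP_j$ is eventually constant. It then contains $Q$, contradicting irrationality.

For each large $H$ with $\Delta_Q(H)\ge H^{-3}$, put

$$R=H^{1/A},\qquad T=H^{5/2}.$$

Theorem 1.1 gives $\Lambda_Q(R)\le T$. Take $\kappa=1/(5A)$, so that $R=T^{2\kappa}$. This proves (1).

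For (2), apply the bound $\Lambda_Q(R)\le T$ to the target $s+2/R$. We get a primitive $x$ with $\|x\|\le T$ and

$$R^{-1}\le Q(x)-s\le3R^{-1}<T^{-\kappa}\le\|x\|^{-\kappa}.$$

These differences are positive and tend to $0$ as $H\to\infty$. Hence infinitely many distinct $x$ occur. ∎

## 10. Proof of Theorem 1.3

We first prove the upper bound in (2) for $d\in\{3,4,5\}$.

Put $H=(3R)^A$. We may enlarge $A$, so we assume that $H$ exceeds any given absolute constant. Choose $\lambda$ and $P$ with $\|Q-\lambda P\|=\delta=\Delta_Q(H)$. Applying Theorem 1.1 with $3R$ and the target $2/(3R)$ gives

$$m_Q(R)\le H\delta^{-1/2}.$$

If $\delta\ge H^{-8}$, this is at most $H^5$. If $\delta<H^{-8}$ and $P$ is anisotropic, then $\delta=\Delta^{\rm an}_Q(H)$. In both cases we are done.

Suppose then that $\delta<H^{-8}$ and that $P$ is isotropic. Since $\delta<h(Q)^{-1}$, the form $P$ is non-degenerate. By Theorem 2.5, it has a zero $x_0\in\mathbb Z^d\setminus\{0\}$ with $\|x_0\|\ll H^2$. Define

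$$\varphi(y)=P(y)\,x_0-2(x_0^tPy)\,y .$$

A direct computation gives $P(\varphi(y))=0$ for all $y$.

We claim that the quartic polynomial $Q(\varphi(y))$ is not identically zero. On the complex cone $P=0$ we have $\varphi(y)=-2(x_0^tPy)y$. This cone is irreducible and lies in no hyperplane, because $P$ has rank at least $3$. If $Q(\varphi(y))$ vanished identically, then $Q$ would vanish on a dense open subset of the cone. It would then be a multiple of $P$, contradicting irrationality.

Hence $Q(\varphi(y))\ne0$ for some $y\in\{0,1,2,3,4\}^d$. The integer vector $x=\varphi(y)$ satisfies $\|x\|\ll H^3$ and

$$0<|Q(x)|=|Q(x)-\lambda P(x)|\le\delta\|x\|^2\ll H^{-2}.$$

So $|Q(x)|\le1/R$, and $m_Q(R)\ll H^3$. The function $\Delta_Q^{\rm an}$ is non-increasing and at most $1$. In all three cases we therefore have

$$m_Q(R)\le R^\star\,\Delta^{\rm an}_Q(R^\star)^{-1/2}.\tag{10.1}$$

For the lower bound in (2), put $\delta=\Delta_Q^{\rm an}(R/8h(Q))$. If $\delta=1$ or $\delta>\|Q\|/2$, then $R\delta\ge1$ and the bound is trivial.

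Otherwise $\delta=\|Q-\lambda P\|$ for an anisotropic $P$, and $|\lambda|\ge4/R$ as in Section 8. Every non-zero $x\in\mathbb Z^d$ then has $|\lambda P(x)|\ge4/R$. So $|Q(x)|\le1/R$ forces $\delta\|x\|^2\ge1/R$. This proves (2).

For (1), suppose first that $d=5$. By Meyer's theorem, an anisotropic rational form in five variables is definite. The distance from $Q$ to any semidefinite form is at least $h(Q)^{-1}$. Hence $\Delta^{\rm an}_Q\ge R^{-1}$, and (10.1) gives $m_Q(R)\le R^\star$.

For $d>5$, apply Lemma 5.2 with $k=5$. If $f(u)$ in (5.1) were rational for every $u\in\mathcal G$, then all the second differences $2Q_{ij}/q$ would be rational, and $Q$ would not be irrational. So $Q\circ M_u$ is irrational for some $u$.

Put $R_1=\max\{R,8h(Q\circ M_u)\}\le R^\star$. The case $d=5$ gives

$$m_Q(R)\le\|M_u\|\,m_{Q\circ M_u}(R_1)\le R^\star.\qquad∎$$

# References

[BGHM22] P. Buterus, F. Götze, T. Hille and G. Margulis, *Distribution of values of quadratic forms at integral points*, Invent. Math. 227 (2022), 857–961.

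[Cas55] J. W. S. Cassels, *Bounds for the least solutions of homogeneous quadratic equations*, Proc. Cambridge Philos. Soc. 51 (1955), 262–264.

[DM89] S. G. Dani and G. A. Margulis, *Values of quadratic forms at primitive integral points*, Invent. Math. 98 (1989), 405–424.

[DM93] S. G. Dani and G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, in I. M. Gel'fand Seminar, Adv. Soviet Math. 16 (1993), 91–137.

[KM98] D. Y. Kleinbock and G. A. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998), 339–360.

[Lin25a] Z. Lin, *Quadratic forms of signature (2,2) or (3,1) I: effective equidistribution in quotients of* $\mathrm{SL}_4(\mathbb R)$, arXiv:2508.06705.

[Lin25b] Z. Lin, *Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups*, arXiv:2511.15696.

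[LM14] E. Lindenstrauss and G. Margulis, *Effective estimates on indefinite ternary forms*, Israel J. Math. 203 (2014), 445–499.

[LMMS24] E. Lindenstrauss, G. Margulis, A. Mohammadi and N. Shah, *Quantitative behavior of unipotent flows and an effective avoidance principle*, J. Anal. Math. 153 (2024), 1–61.

[LMWY25] E. Lindenstrauss, A. Mohammadi, Z. Wang and L. Yang, *Effective equidistribution in rank 2 homogeneous spaces and values of quadratic forms*, arXiv:2503.21064.

[Mar89] G. A. Margulis, *Indefinite quadratic forms and unipotent flows on homogeneous spaces*, Banach Center Publ. 23 (1989), 399–409.

[SS24] A. Sanchez and J. Seong, *An avoidance principle and Margulis functions for expanding translates of unipotent orbits*, J. Mod. Dyn. 20 (2024), 409–439.
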